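\documentclass[aps,prx,onecolumn,amsmath,amssymb]{revtex4-1}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathrm{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cs}{\mathrm{C.S.}}
\newcommand{\ob}{\mathcal{O}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Averaged Invariants of Symplectic Maps: Resonant Theory to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small denominators limit the expansion of a conserved quantity around an elliptic fixed point. Zolkin, Nagaitsev, Morozov and Kladov observed, in finitely many orders for planar maps, that a least-squares choice of the free coefficients of an approximate invariant reduces its resonant poles to simple ones, and that the lowest terms of the residues stabilize.

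We prove both statements for generic forces, at all orders and all resonances for the first and from an explicit order onward for the second. We also show that genericity is needed: a quartic force produces a double pole. Minimizing the full residual removes the exceptions for every nonlinear polynomial force, including the H\'enon maps. The proofs rest on a rigidity theorem, which says that for a generic map no polynomial of degree $N$ is conserved through degree $N+1$, even at resonance. Rigidity holds in any dimension and at multiple resonances. It implies that the averaged invariant is, up to a constant independent of the detuning, the smallest approximate invariant with its quadratic part.
\end{abstract}

\maketitle

\section{Introduction}

Near an elliptic fixed point, a symplectic map is usually far more regular than its lack of integrals would suggest. KAM theory~\cite{Moser} explains this through surviving invariant curves. The Birkhoff normal form~\cite{Birkhoff} turns it into a calculation, which continues the Courant-Snyder invariant~\cite{CS} to any degree. The calculation has a familiar weakness: its coefficients have poles at rational rotation numbers, and the order of these poles grows with the degree. Resonant normal forms avoid the poles, but each is built for one resonance chosen in advance.

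Zolkin, Nagaitsev, Morozov and Kladov~\cite{I} proposed a construction that needs no such choice. Any function of an invariant is again an invariant, so a polynomial conserved to a given order contains free coefficients. Their {\it averaging procedure} fixes these by minimizing the mean square of the leading residual. In the orders that they computed, all resonant poles then become simple (their Observation \#2), and the lowest terms of each residue stop changing with the order. These two properties are what make the method a resonant theory. Neither is proved in~\cite{I}.

Here we ask when they hold, and why. We show that:
\begin{itemize}
\item[(i)] for generic forces, Observation \#2 is true at every order and every rational rotation number (Theorem~\ref{th:poles});
\item[(ii)] it is false for some quartic forces (Subsection~\ref{sec:exc}), but a modified averaging restores it for all nonlinear polynomial forces (Theorem~\ref{th:full});
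\item[(iii)] the stabilized terms are those of the resonant Hamiltonian, and they are reached at an explicit order (Theorem~\ref{th:limit});
\item[(iv)] the theory extends to coupled resonances in any dimension, without reversibility (Theorem~\ref{th:dim}).
\end{itemize}

\subsection{Motivation and preliminary remarks}

Consider the quadratic H\'enon map near the third-integer resonance. With the free coefficients set to zero, the fourth-order invariant of~\cite{I} has a triple pole. After averaging, the pole is simple. The minimization knows nothing about the resonance, so the cancellation calls for an explanation.

It is classical that {\it some} choice of the free coefficients gives a simple pole. One takes the interpolating Hamiltonian of the resonant normal form~\cite{Takens,GG} and divides it by the detuning. The idea of cancelling resonant denominators by a suitable function of the action goes back at least to Dunnett, Laing and Taylor~\cite{DLT}. More recently, Gelfreich and Vieiro~\cite{GV} constructed the interpolating Hamiltonian directly from iterates of the map, with explicit error bounds. Their discrete averaging is a different operation from the one studied here, and it uses the order of the resonance.

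The least-squares procedure was tested on large-amplitude motion and on accelerator lattices in~\cite{II,III}. The closest later work is by Li, Xu, Hao and Nagaitsev~\cite{LXHN}. They minimize the Dirichlet energy of the leading residual and find numerically, for one map near a third-order resonance, that the result is close to the resonant Hamiltonian. They leave exact resonance and several degrees of freedom for future work. We know of no earlier proof that a least-squares choice controls the poles at all orders.

The difficulty is that a small residual need not mean a small polynomial. If some polynomial has no leading residual at resonance, the minimizer may contain a very large multiple of it nearby. Our main step is to exclude such polynomials.

\subsection{Article structure}

Section~\ref{sec:PT} treats maps in McMillan form. It sets up the averaging, proves rigidity, and derives the order of the poles and their residues. Section~\ref{sec:gen} passes to general maps and higher dimensions, and Section~\ref{sec:concl} discusses what remains open. The integer and half-integer resonances need a separate argument, given in Appendix~\ref{app:int}. Appendix~\ref{app:ex} contains the counterexamples.

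\section{\label{sec:PT}Perturbation theory}

We consider the map in {\it McMillan form}~\cite{McM},
\begin{equation}
\label{eq:map}
\T:\quad q'=p,\qquad p'=-q+f(p),\qquad f(p)=a\,p+g(p),\qquad g(p)=g_2p^2+g_3p^3+\ldots
\end{equation}
The nonlinear part $g$ is fixed and the trace $a=2\cos2\pi\nu_0$ varies. The resonant factors are $r_1=a-2$, $r_2=a+2$ and
\[
r_k=\prod_{0<l<k/2,\ \gcd(l,k)=1}\big(a-2\cos(2\pi l/k)\big),\qquad k\geq3 .
\]
An invariant of order $n\ge2$ has degree $N=n+2$, and we put $m=\lfloor N/2\rfloor$. We call $a$ {\it nonresonant} if $r_1\cdots r_N\neq0$.

We write $[F]_j$ for the homogeneous part of degree $j$, and $\ob_j$ for terms of degree at least $j$. Degree $j$ corresponds to $\epsilon^{j-2}$ in~\cite{I}. The Euclidean norm of the coefficients of a polynomial $\K$ is $|\K|$.

A property holds for {\it generic} $g$ if it holds outside the zero sets of countably many nonzero polynomials, each in finitely many $g_i$. The polynomials that arise in this section have algebraic coefficients, so every force with algebraically independent $g_i$ is generic. Odd forces are treated as a separate class, in which genericity refers to $g_3,g_5,\ldots$

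\subsection{Approximate invariant of motion}

Let $P_N$ be the space of real polynomials with terms of degrees $2,\ldots,N$. The {\it approximate invariants} form the subspace
\[
Z_N=\{\K\in P_N:\ \K\circ\T-\K=\ob_{N+1}\}.
\]
Their {\it leading residual} is $\rho(\K)=[\K\circ\T-\K]_M$, where $M=N+1$. For odd forces we take $N$ even, keep only even polynomials in $P_N$, and set $M=N+2$, as in~\cite{I}.

It is convenient to use
\[
s=q-a\,p/2,\qquad \sigma^2=1-a^2/4,\qquad \cs=p^2-a\,p\,q+q^2=s^2+\sigma^2p^2 .
\]
The coefficient of $\cs$ in $[\K]_2$ is the {\it seed}. If $\K$ is symmetric under $q\leftrightarrow p$, then in the variables $(s,p)$
\begin{equation}
\label{eq:res}
\K\circ\T-\K=\K(g(p)-s,p)-\K(s,p).
\end{equation}
For $g=0$ this reduces to the operator $\Lo\K=\K(-s,p)-\K(s,p)$. The next statement is the form of the construction of~\cite{I} that we need.

\begin{prop}
\label{pr:basis}
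Near any real $a$ with $r_3\cdots r_N\neq0$ there is a symmetric $E=\cs+\ob_3\in Z_N$ whose coefficients are polynomial in the $g_i$, and rational and regular in $a$. For nonresonant $a$, the truncations $E_1,\ldots,E_m$ of $E,\ldots,E^m$ at degree $N$ form a basis of $Z_N$.
\end{prop}

\pf The difference~(\ref{eq:res}) changes sign under the involution $s\mapsto g(p)-s$, so its lowest term is odd in $s$. Symmetric forms of degree $j\le N$ make up a space of dimension $\lfloor j/2\rfloor+1$. On it, the kernel of $\Lo$ is spanned by $\cs^{j/2}$ for even $j$ and is trivial for odd $j$. This includes $a=\pm2$, where the linear map is plus or minus a shear and its invariants are polynomials in $s$.

Hence $\Lo$ maps onto the $\lceil j/2\rceil$-dimensional space of forms odd in $s$. A right inverse that is regular in $a$ now determines $E$ degree by degree. For nonresonant $a$, the lowest term of any element of $Z_N$ is a multiple of a power of $\cs$, which gives the basis. \eop

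\subsection{Averaging procedure}

For nonresonant $a\in(-2,2)$, the {\it averaged invariant} $\langle\K^{(n)}\rangle$ of~\cite{I} is the element $E_1+C_1E_2+\ldots+C_{m-1}E_m$ that minimizes
\begin{equation}
\label{eq:norm}
\|\rho\|^2=\int_0^{2\pi}\rho(\sigma\cos\varphi,\sin\varphi)^2\,\dd\varphi ,
\end{equation}
where $\rho$ is written in the variables $(s,p)$. Up to a factor, this is the phase average in Floquet coordinates. Since $\rho$ is odd in $s$, the normal equations are rational in $a$.

We call $\T$ {\it rigid} at degree $N$ if
\[
\K\in P_N,\quad \K\circ\T-\K=\ob_{M+1}\qquad\Longrightarrow\qquad \K=0 .
\]
The definition makes sense at resonance as well. Its use comes from a standard least-squares comparison.

\begin{prop}
\label{pr:comp}
Suppose that $\T$ is rigid at degree $N$ for $a=a_*\in(-2,2)$. Then there is a constant $C$ such that, for all nonresonant $a$ near $a_*$, the averaged invariant is unique and
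\[
|\langle\K^{(n)}\rangle|\leq C\,|\K'|\qquad\text{for every $\K'\in Z_N$ with seed $1$.}
\]
\end{prop}

\pf Consider the linear map that sends $\K\in P_N$ to the terms of degree at most $M$ in $\K\circ\T-\K$. It is injective at $a_*$, so it is bounded below uniformly near $a_*$. On $Z_N$ it equals $\rho$. Thus $c_1|\K|\le\|\rho(\K)\|\le c_2|\K|$ on $Z_N$, with positive constants independent of $a$. This gives uniqueness, and
$c_1|\langle\K^{(n)}\rangle|\le\|\rho(\langle\K^{(n)}\rangle)\|\le\|\rho(\K')\|\le c_2|\K'|$. \eop

Rigidity means that some maximal minor of a matrix, polynomial in the $g_i$, is nonzero. So it is enough to find one rigid force for each $a$ and $N$. We use first-order perturbation theory, in the spirit of Poincar\'e's non-integrability argument~\cite{Poincare}, with a force chosen to turn the condition in degree $M$ into a divisibility property.

\begin{theorem}
\label{th:rigid}
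Fix $a\in(-2,2)$, resonant or not, and a degree $N$. For all but finitely many $\eta$, the map with
\[
g(p)=\frac{\eta\,p^2}{1-p},\qquad\text{or, in the odd class,}\qquad g(p)=\frac{\eta\,p^3}{1-p^2},
\]
is rigid at degree $N$. Consequently, for generic $g$, the map is rigid at all degrees and all rational $\nu_0\in(0,1/2)$.
\end{theorem}

\pf In the coordinates $x=p$, $y=s/\sigma$ the map is the kick $y\mapsto y-g(x)/\sigma$, followed by a rotation $L$ through an angle that is not a multiple of $\pi$. Put $\kappa=M-N\in\{1,2\}$ and absorb $-1/\sigma$ into $\eta$. The kick becomes $y\mapsto y+\eta\,x^{\kappa+1}/(1-x^\kappa)$.

Suppose that rigidity fails for infinitely many $\eta$. Then all maximal minors vanish identically in $\eta$. So there is a solution $\K^0+\eta\,\K^1+\ldots$, polynomial in $\eta$, with all $\K^i\in P_N$ and $\K^0\neq0$. The orders $\eta^0$ and $\eta^1$ give $\K^0\circ L=\K^0$ and
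\begin{equation}
\label{eq:first}
\K^1\circ L-\K^1+\frac{x^{\kappa+1}}{1-x^\kappa}\,\pd_y\K^0=\ob_{M+1}.
\end{equation}

Since $\K^1$ has no terms of degree $M$, the part of~(\ref{eq:first}) of that degree is
\[
\sum_{j\le N-1}x^{M-j}\,[\pd_y\K^0]_j=0 .
\]
Setting $x=1$, we see that $\pd_y\K^0$ vanishes on the line $x=1$. In the odd class it also vanishes on $x=-1$, by parity. Hence
\[
\pd_y\K^0=(1-x^\kappa)\,A
\]
for a polynomial $A$, and the last term on the left of~(\ref{eq:first}) equals $x^{\kappa+1}A$.

Let $e\geq2$ be the degree of $\K^0$ and put $G=[\K^0]_e\ne0$. Comparing highest terms gives
\begin{equation}
\label{eq:div}
\pd_yG=-x^\kappa\,[A]_{e-1-\kappa}.
\end{equation}
The part of~(\ref{eq:first}) of degree $e$ therefore reads
\[
[\K^1]_e\circ L-[\K^1]_e=x\,\pd_yG=\{x^2/2,\,G\},
\]
where $\{F,G\}=F_xG_y-F_yG_x$.

Now average this identity over the iterates of $L$. The left side averages to zero. The form $G$ is invariant, $L$ preserves the bracket, and $x^2$ averages to $I=(x^2+y^2)/2$. Thus $\{I,G\}=0$, so $G$ is a nonzero multiple of $I^{e/2}$. But then $\pd_yG$ is not divisible by $x$, which contradicts~(\ref{eq:div}).

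The last assertion follows because there are countably many pairs $(N,\nu_0)$. \eop

In particular, the order of the residual in~\cite{I} is optimal. For a generic force, no choice of the $C_i$ cancels the leading residual at any order. If $\eta$ is transcendental, the forces in Theorem~\ref{th:rigid} are rigid at all degrees and all rational $\nu_0\in(0,1/2)$ at once, since the minors have algebraic coefficients.

\subsection{Removal of singularities}

To apply Proposition~\ref{pr:comp} we need a competitor $\K'$, which the classical normal form provides. Let $a_*$ be a zero of $r_k$ with $k\geq3$. Write the linear part as $L_\mu$, the time-one flow of $\mu I$. Let $\mu_*$ correspond to $a_*$, and put $\delta=\mu-\mu_*$. As a function of $a$, the detuning $\delta$ has a simple zero at $a_*$. Polynomials invariant under $L_*=L_{\mu_*}$ are called {\it resonant}.

\begin{prop}[Birkhoff, Takens; see~\cite{Takens,GG}]
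\label{pr:nf}
For small $\delta$ there are a symplectic transformation $\Phi=\mathrm{Id}+\ob_2$ and a resonant polynomial $h=\delta\,I+\ob_3$, with Taylor coefficients analytic in $\delta$, such that $\Phi^{-1}\circ\T\circ\Phi$ agrees with $L_*\circ\exp X_h$ to any prescribed degree. Here $\exp X_h$ is the time-one flow of $h$.
\end{prop}

We recall the inductive step, because it works in any dimension. The lowest discrepancy between the two maps is generated by a homogeneous Hamiltonian $F$. Conjugation by the flow of a form $\chi$ of the same degree changes $F$ by $\pm(\chi\circ L_\mu-\chi)$, which removes the nonresonant monomials. Adding a resonant form $G$ to $h$ changes $F$ by $-\int_0^1G\circ L_{t\delta}\,\dd t$, which removes the rest. Both operators are invertible on the relevant subspaces for small $\delta$, including $\delta=0$.

Let $H$ be the truncation of $h\circ\Phi^{-1}$ at degree $N$. It is regular at $\delta=0$, belongs to $Z_N$, and has seed $\delta/(2\sigma^2)$.

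\begin{theorem}
\label{th:poles}
Let $g$ be generic, in the general or in the odd class. For every $n\geq2$ the averaged invariant is a well-defined rational function of $a$, and
\[
\{\K^{(n)}\}=r_1\,r_2\cdots r_{n+2}\,\langle\K^{(n)}\rangle
\]
is regular at $a=2\cos2\pi\nu_0$ for every rational $\nu_0$.
\end{theorem}

\pf By Theorem~\ref{th:rigid} and Proposition~\ref{pr:comp}, the normal equations are nonsingular on an open set, so their solution is rational in $a$.

Let $a_*$ be a zero of $r_k$ with $k\geq3$. If $k>N$, take $\K'=E_1$ in Proposition~\ref{pr:comp}. It shows that $\langle\K^{(n)}\rangle$ is bounded near $a_*$, hence regular there. If $k\leq N$, take $\K'=2\sigma^2H/\delta$. Then $|\langle\K^{(n)}\rangle|=O(1/|a-a_*|)$, so the pole is at most simple.

At $a_*=\pm2$ the norm~(\ref{eq:norm}) degenerates. Appendix~\ref{app:int} shows that $|\langle\K^{(n)}\rangle|=O(1/|r_1r_2|)$ there. \eop

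\subsection{\label{sec:exc}Exceptional and polynomial forces}

Genericity cannot be dropped. Appendix~\ref{app:ex} examines the force
\begin{equation}
\label{eq:ex}
f(p)=a\,p+\eta\,(p^2+p^3+p^4)
\end{equation}
near $a=1$, that is, $\nu_0=1/6$.
\begin{itemize}
\item For $\eta=1$, the invariant $\langle\K^{(3)}\rangle$ has a pole at $a=1$, although $r_6$ is not among $r_1,\ldots,r_5$.
\item For $\eta=2$, the invariant $\langle\K^{(4)}\rangle$ has a {\it double} pole at $a=1$.
\end{itemize}

Rigidity can also fail for the H\'enon maps. For $f(p)=p^3$, the sextic $p^3q^3-(p^4+q^4)/2$ has residual $p^{12}/2-p^9q$, with no terms of degree $8$. Both problems disappear if one keeps the whole residual. Fix a nonempty bounded open set $\Omega$, and let $\langle\K^{(n)}\rangle_\Omega$ minimize
\[
Q(\K)=\int_\Omega(\K\circ\T-\K)^2\,\dd q\,\dd p
\]
among the elements of $Z_N$ with seed $1$. This is still a linear problem for $C_1,\ldots,C_{m-1}$.

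\begin{theorem}
\label{th:full}
Let $g$ be any nonzero polynomial. For every $n\geq2$ and every real nonresonant $a$, the invariant $\langle\K^{(n)}\rangle_\Omega$ is unique. The product $r_3\cdots r_{n+2}\,\langle\K^{(n)}\rangle_\Omega$ is a rational function of $a$ with no real poles.
\end{theorem}

\pf The map~(\ref{eq:map}) is a generalized H\'enon map, and such a map leaves no algebraic curve in $\mathbb{C}^2$ invariant~\cite[Prop.~4.2]{BS}. It therefore has no nonconstant polynomial integral. So $Q$ is positive definite on $P_N$ for every real $a$, and its coefficients are polynomial in $a$.

The proof of Proposition~\ref{pr:comp} now applies near every real $a_*$, with $Q^{1/2}$ in place of $\|\rho\|$. Compare with $E_1$ where $r_3\cdots r_N\neq0$, and with $2\sigma^2H/\delta$ at the zeros of this product. \eop

\subsection{Resonant limit}

We now identify the residues. Put $z=(x+iy)/\sqrt2$, so that $I=z\bar z$. The resonant monomials are $I^jz^{lk}$ and their conjugates, and
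\[
h=\delta\,I+h_2I^2+h_3I^3+\ldots+\big[(B+B_1I+\ldots)\,z^k+\ldots+\text{c.c.}\big].
\]
The coefficient $B$ drives the resonance. At $\delta=0$ it is a polynomial in the $g_i$ whose linear part is a nonzero multiple of $g_{k-1}$. So $B\neq0$ for generic $g$ in the general class.

\begin{theorem}
\label{th:limit}
Let $3\leq k\leq N$, and suppose that $B\neq0$ at $\delta=0$. Let $\K=I+\ob_3\in Z_N$ be any family, defined for small $\delta\neq0$, with $|\K|=O(1/|\delta|)$. Up to degree $N$, the series $\delta\,\K\circ\Phi$ is resonant and has the same coefficient of $z^k$ as $h$. It also agrees with $h$, up to $O(\delta)$, in the coefficients of
\[
I^2\ \text{ if } N\geq k+2,\qquad Iz^k\ \text{ if } N\geq2k,\qquad I^3\ \text{ if } N\geq2k\text{ and }k\geq4 .
\]
In particular, the simple poles allowed by Theorems~\ref{th:poles} and~\ref{th:full} are present, and for $n\geq2k-2$ the residue is a nonzero multiple of
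\begin{equation}
\label{eq:limit}
H\big|_{\delta=0}+\ob_{\min(2k,\,8)} .
\end{equation}
\end{theorem}

\pf On polynomials modulo $\ob_{N+1}$, composition with the normal form is the product of two commuting operators. One is composition with $L_*$. The other is $\exp(\mathrm{ad}\,h)$, where $\mathrm{ad}\,h$ has eigenvalues of size $O(\delta)$. On the nonresonant eigenspaces of $L_*$, the product has no fixed vector. On the resonant one, $\exp(\mathrm{ad}\,h)-1$ is $\mathrm{ad}\,h$ times an invertible operator. So approximate invariants are resonant and commute with $h$ modulo $\ob_{N+1}$.

Let $D$ be the truncation of $\delta\,\K\circ\Phi-h$ at degree $N$. It has bounded coefficients and no quadratic part:
\[
D=e_2I^2+e_3I^3+\ldots+\big[(\beta_0+\beta_1I+\beta_2I^2+\ldots)\,z^k+\gamma\,z^{2k}+\ldots+\text{c.c.}\big].
\]
The bracket $\{h,D\}$ is a constant multiple of $h_zD_{\bar z}-h_{\bar z}D_z$. Four of its coefficients give the following equations, each valid when its monomial has degree at most $N$:
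\begin{equation}
\label{eq:four}
\begin{array}{ll}
z^k: & \delta\,\beta_0=0,\\[0.1cm]
I\,z^k: & \delta\,\beta_1+2h_2\beta_0-2B\,e_2=0,\\[0.1cm]
z^{2k}: & 2\,\delta\,\gamma+B_1\beta_0-B\,\beta_1=0,\\[0.1cm]
I^2z^k\ \ (k\geq4):\quad & \delta\,\beta_2+2h_2\beta_1+3h_3\beta_0-3B\,e_3-2B_1e_2=0 .
\end{array}
\end{equation}
The restriction in the last line is needed because the bracket of $z^{2k}$ with $\bar z^k$ is a multiple of $I^{k-1}z^k$.

Since $B\neq0$, these equations give in turn $\beta_0=0$, $e_2=O(\delta)$, $\beta_1=O(\delta)$ and $e_3=O(\delta)$. Together with $I$ and the conjugates, the monomials so controlled include all resonant monomials of degree below $\min(2k,8)$. This proves~(\ref{eq:limit}). \eop

For $k=3$, the terms through $\epsilon^3$ are thus independent of $n$ for $n\geq4$, up to normalization. For $k=4$, the terms through $\epsilon^5$ are independent of $n$ for $n\geq6$. This agrees with the ranges reported in~\cite{I}. No twist condition is required, so the degenerate quarter-integer resonance of the quadratic map is covered, through Theorem~\ref{th:full}.

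\section{\label{sec:gen}Generalizations}

\subsection{Form of the map and choice of the norm}

Reversibility was used for the basis of Proposition~\ref{pr:basis} and for the points $a=\pm2$. For a general area-preserving map, the Birkhoff normal form supplies the basis instead. Rigidity remains generic, because the maps of Theorem~\ref{th:rigid} belong to this larger class. So the conclusions of Theorems~\ref{th:poles} and~\ref{th:limit} at resonances of order $k\geq3$ hold for generic area-preserving maps.

At these resonances, (\ref{eq:norm}) may be replaced by any fixed Euclidean norm on forms of degree $M$, such as the Dirichlet energy of~\cite{LXHN}.

It does matter that all the $C_i$ are minimized again at each order. For the quadratic map at $\nu_0=1/3$, the residue of $C_1$ found in~\cite{I} at $n=2$ is $5/6$ of its stabilized value. By Theorem~\ref{th:limit}, an invariant of order $n\geq3$ that keeps this $C_1$ has a pole of higher order.

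\subsection{Dimensions}

On $\mathbb{R}^{2d}$, put $z_j=(x_j+iy_j)/\sqrt2$ and $I_j=|z_j|^2$. Let $L_\mu$ be the time-one flow of $\mu\cdot I$, and let
\[
\T_\mu=L_\mu\circ S,\qquad S=\mathrm{Id}+\ob_2\ \text{ symplectic.}
\]
Define $P_N$, $Z_N$, $\rho$ and rigidity as before, with $M=N+1$. For $k\in\mathbb{Z}^d$ write $|k|=\sum|k_j|$. We call $\mu$ nonresonant if $k\cdot\mu\notin2\pi\mathbb{Z}$ for $0<|k|\leq N$.

For such $\mu$, the Birkhoff normal form shows that every $c\cdot I$ with $c\in\mathbb{R}^d$ is the quadratic part of an element of $Z_N$. Among these elements, let $\langle\K_c\rangle$ minimize the mean square of $\rho$ on the unit sphere.

Fix $\mu_*$ such that the $2d$ numbers $e^{\pm i\mu_{*j}}$ are distinct. Let $\Lambda$ be the set of $k$ with $|k|\leq N$ and $k\cdot\mu_*\in2\pi\mathbb{Z}$. It may span a space of any dimension.

\begin{theorem}
\label{th:dim}
Let $S$ be generic, either among all symplectic germs tangent to the identity or among the thin kicks $y\mapsto y+\nabla V(x)$. Then $\T_{\mu_*}$ is rigid at every degree. For each $N$ there is a constant $C$ such that the following hold for all nonresonant $\mu$ near $\mu_*$.
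\begin{itemize}
\item[(a)] The invariant $\langle\K_c\rangle$ is unique and linear in $c$. Moreover, $|\langle\K_c\rangle|\leq C\,|\K'|$ for every $\K'\in Z_N$ with quadratic part $c\cdot I$.
\item[(b)] If $c=v+t\,(\mu-\mu_*)$ with $v\perp\Lambda$, then $|\langle\K_c\rangle|\leq C\,(|v|+|t|)$.
\item[(c)] Suppose that $\Lambda$ contains $k\neq0$ and consists of integer multiples of $k$. With $\delta=k\cdot(\mu-\mu_*)$,
\[
|\langle\K_c\rangle|\leq C\left(|c|+\frac{|k\cdot c|}{|\delta|}\right).
\]
\end{itemize}
\end{theorem}

\pf Choose positive $\omega_j$ whose squares are rationally independent. Put $\ell=\sum\omega_jx_j$ and $\mathcal{D}=\sum\omega_j\pd_{y_j}$. Consider the thin kick
\[
y\mapsto y+\eta\,\omega\,\frac{\ell^2}{1-\ell}.
\]
Suppose that it fails to give a rigid map for infinitely many $\eta$. Follow the proof of Theorem~\ref{th:rigid} with $\kappa=1$, replacing $x$ by $\ell$ and $\pd_y$ by $\mathcal{D}$. We obtain a nonzero $L_*$-invariant form $G$ of degree $e\geq2$ with two properties: $\ell$ divides $\mathcal{D}G$, and $\{\ell^2/2,G\}$ has zero average over the iterates of $L_*$.

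The eigenvalues of $L_*$ are distinct, so $\ell^2$ averages to $\sum\omega_j^2I_j$. Thus $G$ commutes with $\sum\omega_j^2I_j$. By rational independence, $G=F(I_1,\ldots,I_d)$ for a polynomial $F$. Since $\mathcal{D}G$ vanishes at $x=0$,
\[
\sum_j\omega_j\,y_j\,(\pd_jF)(y_1^2/2,\ldots,y_d^2/2)=0\qquad\text{for all }y .
\]
The $j$th term is the only one that is odd in $y_j$. Hence every $\pd_jF$ vanishes, a contradiction.

So there is a rigid thin kick for each $N$. In both classes, the jets of $S$ are parametrized polynomially by a vector space of Hamiltonians, and rigidity is therefore generic. Part (a) follows as in Proposition~\ref{pr:comp}.

The induction for Proposition~\ref{pr:nf} gives $\Phi$ and a resonant $h=(\mu-\mu_*)\cdot I+\ob_3$, analytic in $\mu$. If $v\perp\Lambda$, then $v\cdot I$ commutes with all resonant monomials of degree at most $N$. Hence the truncation of $(v\cdot I+t\,h)\circ\Phi^{-1}$ belongs to $Z_N$. Using it as $\K'$ proves (b). For (c), take $t=k\cdot c/\delta$ and $v=c-t\,(\mu-\mu_*)$. \eop

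At a single coupling resonance, then, $d-1$ independent seeds give bounded averaged invariants, and the remaining one gives at most a simple pole.

The residue can again be identified. Let $B$ be the coefficient in $h$ of the lowest monomial of harmonic $k$, and let $h_2(I)$ be the part of $h$ quadratic in the actions. Apply the proof of Theorem~\ref{th:limit} to
\[
D=\delta\,\langle\K_c\rangle\circ\Phi-(k\cdot c)\,h-v\cdot I,\qquad v=\delta\,c-(k\cdot c)(\mu-\mu_*) .
\]
Here $v\perp k$, and $D$ is bounded and has no quadratic part. Since $|k|\geq3$, the first two equations of~(\ref{eq:four}) hold with $k\cdot\nabla h_2$ and $k\cdot\nabla e_2$ in place of $2h_2$ and $2e_2$, where $e_2(I)$ is the part of $D$ quadratic in the actions. So $\delta\langle\K_c\rangle$ has the driving coefficient $(k\cdot c)B$. If $B\neq0$ at $\mu_*$ and $N\geq|k|+2$, it also has the resonant detuning $(k\cdot c)\,k\cdot\nabla h_2$, up to $O(\delta)$.

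\section{\label{sec:concl}Conclusions and discussion}

The averaging procedure removes resonant singularities without being told where they are. For a rigid map, the leading residual is a norm on approximate invariants, uniformly through the resonance. Minimizing it therefore does as well, up to a constant, as the normal form built for that resonance. Once the pole is simple, the invariance equations themselves fix the driving term and the twist in the residue.

Three questions remain open.
\begin{itemize}
\item We have not decided whether the original procedure has only simple poles at all orders for the quadratic and cubic H\'enon maps. For these maps our all-order result concerns the full residual.
\item Theorem~\ref{th:poles} does not exclude isolated poles at irrational rotation numbers, where the normal equations might degenerate. Theorem~\ref{th:full} does exclude them.
\item Our constants depend on $n$, and we make no claim about convergence of the averaged invariants as $n\to\infty$.
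\end{itemize}

\appendix

\section{\label{app:int}Integer and half-integer resonances}

Let $a_*=2\varsigma$ with $\varsigma=\pm1$. Near $a_*$, carry the construction of Proposition~\ref{pr:basis} up to degree $M$. Then $\rho(E_j)=-\Lo[E^j]_M$.

By~(\ref{eq:res}), the leading residual of a combination of the $E_j$ is odd in $s$ and divisible by $p^2$. Since $M$ is $2m+1$ or $2m+2$,
\[
\rho=\sum_{i=0}^{m-1}\rho_i\,s^{2i+1}p^{M-2i-1},\qquad
\|\rho\|\asymp\sum_{i=0}^{m-1}\sigma^{2i+1}|\rho_i| ,
\]
with constants independent of $\sigma$. We show below that, at $a=a_*$ and for generic $g$:
\begin{itemize}
\item[(A)] the residuals $\rho(E_2),\ldots,\rho(E_m)$ are linearly independent;
\item[(B)] the matrix $\rho_i(E_j)$, with $0\leq i\leq m-3$ and $2\leq j\leq m-1$, is invertible.
\end{itemize}
Condition (B) is empty for $m=2$.

These two conditions give the required estimate. By (B), for $a$ near $a_*$ there is a bounded $\K'=E_1+\sum_{j=2}^{m-1}c_jE_j$ with $\rho_i(\K')=0$ for $i\leq m-3$. Hence
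\[
\|\rho(\langle\K^{(n)}\rangle)\|\leq\|\rho(\K')\|=O(\sigma^{2m-3}).
\]
Every coefficient $\rho_i(\langle\K^{(n)}\rangle)$ is then $O(\sigma^{-2})$. By (A), the same bound holds for $\langle\K^{(n)}\rangle-\K'$, and $4\sigma^2=-r_1r_2$.

Both conditions are algebraic, so it suffices to satisfy each for one force. From now on $a=a_*$, and we replace $g$ by $\eta\,g$ with $\eta$ small.

\subsection{Condition (A)}

We have $E_j=s^{2j}+O(\eta)$, and $E_j$ has no terms of degree $M$. So~(\ref{eq:res}) gives
\[
\rho(E_j)=-2j\,\eta\,g_{M+1-2j}\,s^{2j-1}p^{M+1-2j}+O(\eta^2).
\]
These are independent for small $\eta\neq0$ if the coefficients $g_{M+1-2j}$ are nonzero. In the odd class their indices are odd, so this can be arranged there too.

\subsection{Condition (B)}

Put $\xi=p+\varsigma s/2$. In the variables $(s,\xi)$, symmetric polynomials are even in $s$ if $\varsigma=1$, and even in $\xi$ if $\varsigma=-1$. Let $\theta=1$ if $\varsigma=-1$ and $M$ is odd, and $\theta=0$ otherwise. Symmetric forms of degree $M$ are spanned by the monomials $s^{2i+\theta}\xi^{M-2i-\theta}$.

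For $i\leq m-1$, the operator $\Lo$ sends the $i$th monomial to a nonzero multiple of $s^{2i+1}p^{M-2i-1}$, plus higher powers of $s$. By this triangularity, (B) is equivalent to $\det A\neq0$. Here $A_{ij}$ is the coefficient of the $i$th monomial in $E^j$, with the index ranges of (B).

Give $s$ weight $1$ and $\eta$ weight $2$. Then
\[
E=s^2+\eta\,W(\xi)+\eta\,s\,U(\xi)+\text{terms of weight at least }4 .
\]
The coefficient of $\eta\,s$ in~(\ref{eq:res}) gives $\varsigma\,W'/2+U=-g$. So $W$ and $U$ can be prescribed by the choice of $g$:
\begin{itemize}
\item if $\varsigma=1$, then $U=0$ and $W=\ob_3$ is arbitrary;
\item if $\varsigma=-1$, then $W=\ob_4$ and $U=\ob_2$ are arbitrary even functions.
\end{itemize}
For either sign, odd forces correspond to $U=0$ and even $W$.

Taking the terms of lowest weight in $E^j$, we find $A_{ij}=\eta^{j-i}\big(A^0_{ij}+O(\eta)\big)$. Here $A^0_{ij}=0$ for $j\leq i$, while for $j>i$
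\[
A^0_{ij}=\binom{j}{i}\,[\xi^{M-2i}]\,W^{j-i}\quad(\theta=0),\qquad
A^0_{ij}=j\binom{j-1}{i}\,[\xi^{M-2i-1}]\,U\,W^{j-i-1}\quad(\theta=1).
\]
The symbol $[\xi^e]$ extracts a coefficient. Thus $\det A=\eta^{2(m-2)}(\det A^0+O(\eta))$, and it remains to make $\det A^0$ nonzero. The diagonal entries of $A^0$ are $A^0_{i,i+2}$, and the only entries below them are $A^0_{i,i+1}$.

\medskip\noindent{\bf Case $M=2m+1$.}
For $\varsigma=1$ take $W=\xi^3+\sum_{e\geq2}\xi^{2e}$. For $\varsigma=-1$ take $U=\xi^2$ and $W=\sum_{e\geq2}\xi^{2e}$. Since $M-2i\geq7$, both choices give $A^0_{i,i+1}=0$ and $A^0_{i,i+2}=(i+1)(i+2)$. The matrix is triangular and invertible.

\medskip\noindent{\bf Case $M=2m+2$.}
Take $g$ odd and write $W=\sum_{e\geq2}w_e\,\xi^{2e}$, with the $w_e$ as indeterminates. Then $A^0_{i,i+1}=(i+1)\,w_{m+1-i}$. For $j\geq i+2$, the entry $A^0_{ij}$ involves only $w_e$ with $e\leq m-1-i$. Also, $A^0_{i,i+2}$ is a nonzero polynomial, since $m+1-i\geq4$.

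Let $\Delta_l$ be the minor with rows $i\geq l$ and columns $j\geq l+2$. Expansion along its first column gives
\[
\Delta_l\big|_{w_{m-l}=0}=A^0_{l,l+2}\,\Delta_{l+1},
\]
and neither factor on the right involves $w_{m-l}$. Starting from $\Delta_{m-3}=A^0_{m-3,m-1}$, descending induction shows that $\Delta_0=\det A^0$ is a nonzero polynomial. This completes the proof of Theorem~\ref{th:poles}.

\section{\label{app:ex}Two exceptional forces}

Put $\Pi=p\,q$ and $\Sigma=p+q$. The integrable McMillan force and its exact invariant~\cite{McM,I} are
\[
f_{\rm I}=\frac{a\,p-\beta\,p^2}{1+\beta\,p+\alpha\,p^2},\qquad
\K_{\rm I}=\cs+\beta\,\Pi\,\Sigma+\alpha\,\Pi^2 .
\]
With $\beta=-g_2/r_3$ and $\alpha=(g_2^2-r_3g_3)/(r_3r_4)$, the force $f_{\rm I}$ agrees with $f$ through degree $3$.

Take the force~(\ref{eq:ex}) and put $t=a-1$. At $t=0$, both $\eta=1$ and $\eta=2$ give $f_{\rm I}=p+\eta\,p^2/(1-p)$, so that $f-f_{\rm I}=-\eta\,p^5+\ob_6$. In both examples $E_2$ may be taken to be the truncation of $\K_{\rm I}^2$. The quartic part of the invariant is then $\alpha\,\Pi^2+C_1\cs^2$, and $\alpha$ is regular at $t=0$. On the ellipse in~(\ref{eq:norm}) we write $X=\sin^2\varphi$. At $t=0$ this gives $p^2=X$ and $s^2=3(1-X)/4$.

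\subsection{An extra pole: $\eta=1$, $n=3$}

Here $\alpha=\beta=-1/(a+1)$, and $[\K_{\rm I}^2]_6=\beta^2\big[(a+2)\,\Pi^3-(2a+1)\,\Pi^2\,\cs\big]$. Therefore
\[
\rho(E_2)=-\Lo[\K_{\rm I}^2]_6=\frac{a-1}{a+1}\,s\,p^3\big[a\,(a+2)\,p^2-4s^2\big].
\]
The invariant $E_1$ is regular at $t=0$ and equals $\K_{\rm I}$ there, so $\rho(E_1)=2\,s\,p^5+O(t)$.

The integrals of $\sin^{10}\varphi\cos^2\varphi$, $\sin^8\varphi\cos^4\varphi$ and $\sin^6\varphi\cos^6\varphi$ are in the ratio $945:315:225$. The normal equation gives
\[
C_1=-\frac{3\,(945-315)}{\frac94\,(945-630+225)}\,\frac1t+O(1)=-\frac{14}{9\,(a-1)}+O(1).
\]
The same residue follows from the closed formula for $C_1^{(3)}$ in the appendix of~\cite{I}.

\subsection{A double pole: $\eta=2$, $n=4$}

Now $\beta=-1+t/2+O(t^2)$ and $\alpha=-t+O(t^2)$. The coefficient of $p^4$ in $f-f_{\rm I}$ is $-t+O(t^2)$. Hence
\[
\rho(E_2)=-\Lo(2\alpha\beta\,\Pi^3\Sigma)+t\,p^4\,\pd_s\cs^2+O(t^2)=8\,t\,s\,p^4(2s^2+p^2)+O(t^2).
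\]
For $E_3=\cs^3$ we have $\rho(E_3)=-12\,s\,p^2\,\cs^2$.

The remaining basis element is $E_1=\K_{\rm I}+K_5+K_6$, with forms $K_5=O(t)$ and $K_6$ of degrees $5$ and $6$, where $\Lo K_6=-4\,s\,p^5+O(t)$. The form $s\,p^5$ contains the sixth harmonic, whose divisor has a simple zero at $t=0$. So, modulo $\cs^3$,
\[
K_6=\lambda\,v/t+O(1),\qquad \lambda\neq0,\qquad v=p^2q^2(q-p)^2 .
\]
At $t=0$ we have $v=p^2(s^2-p^2/4)^2$. It follows that
\[
\rho(E_1)=-\frac{8\lambda}{t}\,s\,p^4\,(s^2-p^2/4)+O(1).
\]

Divide the three residuals by $s\,p^2$ and restrict them to the ellipse. To leading order they become nonzero multiples of
\[
t^{-1}X(3-4X),\qquad t\,X(3-X),\qquad 1 .
\]
The weight $\sin^4\varphi\cos^2\varphi\,\dd\varphi$, once normalized, gives $X$ the first four moments $5/8$, $7/16$, $21/64$ and $33/128$.

Minimizing over $C_2$ subtracts the means. So $C_1$ is minus the covariance of the first two residuals, divided by the variance of the second. That variance is of exact order $t^2$, while
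\[
\mathrm{Cov}\big(3X-4X^2,\ 3X-X^2\big)=9\cdot\frac3{64}-15\cdot\frac7{128}+4\cdot\frac{17}{256}=-\frac{17}{128}\neq0 .
\]
Thus $C_1$ has a pole of order exactly two at $a=1$.

\end{document}
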